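\documentclass[11pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}[1]{($\mathcal{A}#1$)}

\title{The optimal blow-up law for the invariant directions of quasi-periodic Schr\"odinger cocycles at the lowest energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study quasi-periodic Schr\"odinger cocycles over $\T^d$ at large coupling, with a $C^2$ potential that has a unique non-degenerate minimum. The energy lies a distance $\eps$ below the spectrum.

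For Diophantine frequencies and $C^k$ potentials, we show that the $C^k$-norm of each invariant direction lies between $c\,2^{-\log^*(1/\eps)}\eps^{-k/2}$ and $C\eps^{-k/2}$, where $\log^*$ is the iterated logarithm. Both bounds are optimal for every $k\ge1$. The pure power law fails for every such potential, as Ohlson Timoudas suspected. We also find the exact set of frequencies for which the distance between the directions is asymptotically linear at large coupling.
\end{abstract}

\section{Introduction}

Let $\theta\mapsto\theta+\omega$ be a minimal translation of $\T^d=\R^d/\Z^d$. Let $v:\T^d\to\R$ be continuous, and put $V=\lambda^2v$ with $\lambda>0$. The quasi-periodic Schr\"odinger cocycle
\[
(\theta,x)\mapsto(\theta+\omega,A_E(\theta)x),\qquad A_E(\theta)=\begin{pmatrix}0&1\\-1&V(\theta)-E\end{pmatrix},
\]
generates the solutions of $H_\theta u=Eu$, where
\[
(H_\theta u)_n=-u_{n+1}-u_{n-1}+V(\theta+n\omega)u_n .
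\]
The spectrum of $H_\theta$ on $\ell^2(\Z)$ does not depend on $\theta$. We call its lowest point $E_0$, and always write
\[
\eps=E_0-E .
\]
For $\eps>0$ the cocycle is uniformly hyperbolic. Its unstable and stable directions are spanned by $(1,\psi^u_E(\theta))$ and $(1,\psi^s_E(\theta))$, where $0<\psi^s_E<\psi^u_E$ are continuous solutions of
\begin{equation}\label{inv}
\psi(\theta+\omega)=V(\theta)-E-1/\psi(\theta).
\end{equation}
As $\eps\searrow0$, the distance $\delta(E)=\min_\theta(\psi^u_E-\psi^s_E)$ tends to zero. We are interested in the shape of the two graphs just before they collide.

This collision was discussed by Herman \cite[4.8--4.14]{Her}. Bjerkl\"ov \cite{Bj} analysed it for Diophantine $\omega$, large $\lambda$, and $C^2$ potentials with a unique non-degenerate minimum. He showed, among other things, that $E_0$ is then an eigenvalue for some phase. Power laws at the breakdown of hyperbolicity were found numerically by Haro and de la Llave \cite{HL}; see also \cite{FH}. A linear law for the distance was proved for a class of cocycles by Bjerkl\"ov and Saprykina \cite{BS}, and the growth of the derivative was studied for a forced quadratic family in \cite{OT17}. For the square-root behaviour of the Lyapunov exponent at spectral edges, see \cite{FOT,XGW}.

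The closest result to ours is due to Ohlson Timoudas \cite[Theorem 2.1]{OT}. In the setting of \cite{Bj}, with $d=1$, he proved that $\delta(E)=\alpha\eps+o(\eps)$ for some $\alpha>0$, and that
\begin{equation}\label{old}
c\,\eps^{-1/2+o(1)}\le\|\psi_E^{u}\|_{C^1},\ \|\psi_E^{s}\|_{C^1}\le C\eps^{-1/2}.
\end{equation}
He suspected that the $o(1)$ cannot be removed. He left this open, together with the growth of the higher derivatives.

\section{Our results}

Throughout, $v\in C^2(\T^d)$ attains its minimum at a single point, where its Hessian is positive definite. Let $|\theta|$ be the Euclidean distance from $\theta$ to $0$ in $\T^d$, and set
\[
\beta(\omega)=\limsup_{n\to\infty}\frac1n\log\frac1{|n\omega|}.
\]
We call $\omega$ Diophantine if there are $\kappa>0$ and $\tau\ge1$ with $\operatorname{dist}(\langle l,\omega\rangle,\Z)\ge\kappa|l|^{-\tau}$ for all $l\in\Z^d\setminus\{0\}$. In that case $\beta(\omega)=0$.

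The norm $\|\psi\|_{C^k}$ is the supremum of $|\partial_\xi^i\psi(\theta)|$ over $0\le i\le k$, $\theta\in\T^d$ and unit vectors $\xi$. The iterated logarithm $\log^*x$ is the number of times one must apply $\log$ to $x$ to reach a number $\le1$. Below, $\psi_E$ stands for either $\psi_E^u$ or $\psi_E^s$, and $k\ge1$ is any integer such that $v\in C^k$.

\begin{thm}[Main result]\label{main}
Suppose that $\beta(\omega)<\infty$. There is a $\lambda_0(v,\omega)$ such that the following holds for $\lambda>\lambda_0$ and all small $\eps>0$.
\begin{enumerate}
\item[(a)] The minimum distance is attained at a unique point, and $\delta(E)=\alpha\eps+O(\eps^2)$ with $\alpha>0$.
\item[(b)] If $\omega$ is Diophantine, there is a $C_k$ independent of $E$ such that
\begin{equation}\label{new}
\frac1{C_k}\,\frac{\eps^{-k/2}}{2^{\log^*(1/\eps)}}\le\|\psi_E\|_{C^k}\le C_k\,\eps^{-k/2}.
\end{equation}
Without the Diophantine condition, this holds with $\log(1/\eps)$ in place of $2^{\log^*(1/\eps)}$.
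\item[(c)] The upper bound is attained: $\limsup_{\eps\to0}\eps^{k/2}\|\psi_E\|_{C^k}>0$.
\end{enumerate}
If instead $\beta(\omega)=\infty$, then $\delta(E)/\eps\to\infty$ for every $\lambda>0$.
\end{thm}

The second theorem says that a loss always occurs, and that the one in \eqref{new} has the right size.

\begin{thm}[Optimality]\label{sharp}
Suppose that $\omega$ is Diophantine and $\lambda>\lambda_0$. Write $J=\log^*(1/\eps)$.
\begin{enumerate}
\item[(a)] For every $v$ and $k$, we have $\liminf_{\eps\to0}J\,\eps^{k/2}\|\psi_E\|_{C^k}<\infty$. In particular, the $o(1)$ in \eqref{old} can never be removed.
\item[(b)] If $v$ is even, as it is for the almost Mathieu cocycle, then
\[
\liminf_{\eps\to0}2^J\eps^{k/2}\|\psi_E\|_{C^k}<\infty\quad(k\ge2),\qquad
\liminf_{\eps\to0}\frac{2^J}{\sqrt J}\,\eps^{1/2}\|\psi_E\|_{C^1}<\infty .
\]
\item[(c)] Let $d=1$, and let $\omega$ be a (Diophantine) number whose continued fraction denominators satisfy $q_{i+1}=q_i^{10}+q_{i-1}$. Given $v$ and $\lambda$, there are potentials arbitrarily $C^2$-close to $v$ for which $\liminf_{\eps\to0}2^J\eps^{1/2}\|\psi^u_E\|_{C^1}<\infty$.
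\end{enumerate}
\end{thm}

Thus neither side of \eqref{new} can be improved, for any $k\ge1$. Both theorems rest on an asymptotic formula for the norms.

\begin{thm}\label{formula}
Suppose that $\beta(\omega)<\infty$ and $\lambda>\lambda_0$. For some $\theta_*$, the operator $H_{\theta_*}$ has a positive, exponentially decaying eigenfunction $\varphi^*$ at $E_0$, with $\varphi_0^*=1$ and $\|\varphi^*\|^2=\alpha$. For $n\ne0$, let $P_n^*$ be the determinant of $H_{\theta_*}-E_0$ restricted to the sites strictly between $0$ and $n$. Set
\[
T_n^*=\frac{\varphi_n^*}{P_n^*},\qquad W_k^\pm(t)=\max_{n\ge1}\frac1{(P^*_{\pm n})^2\,(t+T^*_{\pm n})^{1+k/2}}.
\]
Then there is a $K_k>0$ such that, as $\eps\to0$,
\[
\|\psi^u_E\|_{C^k}=(K_k+o(1))\,W_k^+(\alpha\eps),\qquad\|\psi^s_E\|_{C^k}=(K_k+o(1))\,W_k^-(\alpha\eps).
\]
\end{thm}

\begin{remark}
Doubling $t$ changes $W_k^\pm(t)$ by a bounded factor. So the losses in Theorem \ref{sharp} occur on whole intervals of energies. We do not determine the worst loss for each individual potential. For instance, a factor $\sqrt J$ separates our two bounds when $v$ is even and $k=1$.
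\end{remark}

\section{Outline of the paper}

Section \ref{s:not} fixes the notation and states some basic lemmas, three of which are proved in Appendices \ref{a:prod}--\ref{a:der}. Section \ref{s:idea} explains informally where $\log^*$ comes from. In Section \ref{s:main} we derive the theorems from three assumptions, and in Section \ref{s:ass} we prove that these hold. Appendix \ref{a:align} contains the perturbation used for Theorem \ref{sharp}(c). We do not use the inductive construction of \cite{Bj} or the estimates of \cite{OT}.

\section{Notation, assumptions and basics}\label{s:not}

Except in Section \ref{s:liou}, we assume $\beta(\omega)<\infty$ and fix $b>0$ with $|n\omega|\ge e^{-b|n|}$ for $n\ne0$. After shifting $E$, we have $\min v=v(\theta_{\min})=0$, so that $-2\le E_0\le0$. Fix $\mu,r_0>0$ with
\[
v(\theta)\ge16\mu|\theta-\theta_{\min}|^2\ \text{ on }\T^d,\qquad D^2v(\theta)\ge32\mu\ \text{ for }|\theta-\theta_{\min}|\le r_0 .
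\]
Only energies with $|E-E_0|\le1$ will occur.

From now on, $c$ and $C$ denote positive constants that depend only on $d,b,\mu,r_0$ and $\|v\|_{C^2}$. We take $\lambda$ large in terms of these quantities. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may also depend on $\lambda,k,\|v\|_{C^k},\kappa$ and $\tau$.

\subsection{Frequencies}

Given $\theta$, we write $x_n=|\theta+n\omega|$. Intervals of sites are always intervals of integers.

\begin{lemma}\label{prod}
There is a $c_1\in(0,1)$, depending only on $b$, with the following property. If $\Lambda$ is a finite interval and $n_0$ minimises $x_n$ on $\Lambda$, then $\prod_{n\in\Lambda\setminus\{n_0\}}x_n\ge c_1^{|\Lambda|}$.
\end{lemma}

If $\omega$ is Diophantine, then $|n\omega|\ge\kappa|n|^{-\tau}$. Moreover, there is a $B\ge1$ such that, for small $t$,
\begin{equation}\label{dense}
\text{any $t^{-B}$ consecutive points of an orbit are $t^2$-dense in $\T^d$.}
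\end{equation}
This standard fact follows by Fourier expansion: the Birkhoff sums of a smooth bump function of width $t^2$ differ from their mean by at most a fixed power of $1/t$.

\subsection{Basic notation}

For $\Lambda\subset\Z$, let $H_\Lambda$ be the restriction of $H_\theta$ to $\Lambda$. Put $G_\Lambda=(H_\Lambda-E)^{-1}$ and $D_\Lambda=\det(H_\Lambda-E)$, with $D_\emptyset=1$. For $\eps>0$ we have the usual identities
\begin{equation}\label{weyl}
\begin{gathered}
\psi^u_E(\theta+\omega)=\frac1{G_{(-\infty,0]}(0,0)},\qquad\psi^s_E(\theta+\omega)=G_{[1,\infty)}(1,1),\\
\Delta(\theta,E):=(\psi^u_E-\psi^s_E)(\theta+\omega)=\frac1{G_\Z(0,0)}.
\end{gathered}
\end{equation}
The positive vector $u=G_\Z(\cdot,0)/G_\Z(0,0)$ satisfies
\begin{equation}\label{green}
u_0=1,\qquad(H_\theta-E)u=\Delta\,\mathbf 1_{\{0\}},\qquad\eps\|u\|^2\le\langle u,(H_\theta-E)u\rangle=\Delta .
\end{equation}
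If $\Lambda=(l,l')$ is finite and $H_\Lambda-E>0$, then $G_\Lambda$ has non-negative entries. Moreover, for every sequence $u$ and every $i\in\Lambda$,
\begin{equation}\label{poisson}
u_i=\frac{D_{(i,l')}}{D_\Lambda}u_l+\frac{D_{(l,i)}}{D_\Lambda}u_{l'}+\sum_{j\in\Lambda}G_\Lambda(i,j)\,((H_\theta-E)u)_j .
\end{equation}

We write $\partial$ for the derivative in $\theta$ along a fixed unit vector $\xi$.

\begin{lemma}\label{der}
Suppose that $E\le E_0$ and that $H_\Lambda-E\ge\gamma^2$ at $\theta$, where $0<\gamma\le1$. Then $|\partial^i\log G_\Lambda(n,n)|\lesssim\gamma^{-i}$ for $1\le i\le k$. If $\Lambda$ is finite, then also $|\partial^i\log D_\Lambda|\lesssim|\Lambda|\gamma^{-i}$.
\end{lemma}

Replacing $\omega$ by $-\omega$ reflects the lattice and turns $\psi^u_E$ into a translate of $1/\psi^s_E$. By \eqref{inv}, the $C^k$-norms of $\psi^s_E$ and $1/\psi^s_E$ differ by $O(1)$. It is therefore enough to estimate the norms of $\psi^u_E$.

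\subsection{The critical phase}

Call $\theta$ \emph{critical} if there is a sequence $u$ with $0\le u_n\le u_0=1$ and $(H_\theta-E_0)u\le0$ at every site. Critical phases exist. Indeed, take non-negative ground states on finite intervals, with energies tending to $E_0$. Extend them by zero, shift their maxima to the site $0$, normalise, and pass to a limit.

We fix a critical phase $\theta_*$ and \emph{translate $\theta$ so that $\theta_*=0$}. Then $V(0)\le E_0+2\le2$, so $16\mu\lambda^2|\theta_{\min}|^2\le2$. It follows that
\begin{equation}\label{Vlow}
V(\theta)\ge8\mu\lambda^2|\theta|^2-2 .
\end{equation}

\subsection{Regular sequences}

Consider a sequence $(w_j)_{0<j<N}$ with $|w_j|\le(\|v\|_\infty+1)\lambda^2$. We call $N\le\infty$ its length. Set $P_0=0$, $P_1=1$ and $P_{j+1}=w_jP_j-P_{j-1}$. The sequence is \emph{regular} if
\[
P_n\ge(c_0\lambda^2)^{n-1}\quad\text{for all integers }1\le n\le N,\qquad\text{where } c_0=\tfrac12\mu c_1^2e^{-16(b+1)} .
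\]
For a regular sequence we put $\varphi_0=1$ and, for $n\ge1$ and $s>0$,
\[
g_n=\frac1{P_nP_{n+1}},\qquad T_n=\sum_{n\le j<N}g_j,\qquad\varphi_n=P_nT_n,\qquad Y(s)=\min_{0\le j\le N}\frac{(\varphi_j+sP_j)^2}s .
\]
Then $\varphi$ solves the same recurrence as $P$, and $\varphi_N=0$ if $N$ is finite. Directly from the definition,
\begin{equation}\label{lip}
Y(sy)\ge\min(y,1/y)\,Y(s).
\end{equation}
A positive solution of the recurrence satisfies $u_{n\pm1}\le w_nu_n$. So, if $N=\infty$,
\begin{equation}\label{harnack}
P_{n+1}\asymp P_n,\quad T_{n+1}\asymp T_n\quad(n\ge1),\qquad Y(s)\gtrsim1\quad(s\le1).
\end{equation}
For the last bound, use $(\varphi_n+sP_n)^2/s\ge4\varphi_nP_n\ge4P_n/P_{n+1}$.

A point $(\theta,E)$ has a right sequence $w_j=V(\theta+j\omega)-E$, for which $P_n=D_{(0,n)}$. It also has a left sequence $V(\theta-j\omega)-E$, whose quantities we write with negative indices. A star marks quantities at $(0,E_0)$.

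\begin{lemma}\label{growth}
\begin{enumerate}
\item[(a)] For a regular sequence and $1\le n<N$,
\[
(c/\lambda^2)^{2n-1}\le g_n\le T_n\le(C/\lambda^2)^{2n-1},\qquad\varphi_n\le(C/\lambda^2)^n .
\]
If the sequence comes from a point $(\theta,E)$, the first and second derivatives of $g_n$ in $(\theta,E)$ are also bounded by $(C/\lambda^2)^{2n-1}$.
\item[(b)] Let $h$ be small and $L=\lceil\log(1/h)\rceil$. Let $w,\tilde w$ be regular, of lengths at least $L$, with $|w_j-\tilde w_j|\le h$ for $j<L$. Then $|T_1-\tilde T_1|\lesssim h$. Moreover, $\tilde P_n/P_n$, $\tilde T_n/T_n$ and $\tilde Y(s)/Y(s)$ are $1+O(h^{1/2})$ whenever $1\le\lambda^{n-1}\le h^{-10}$ and $s\ge h^{10}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{crit}
Let $|\theta|\le1$, and suppose that $D_{(0,n)}\ge\prod_{0<j<n}\frac12\mu\lambda^2y_j^2$ for $n\le N$, where $y_j\ge x_j$. Suppose also that each $y_j$ is at least $\min(|\theta|^8,e^{-j})$. Then the right sequence of length $N$ is regular. The same holds on the left.
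\end{lemma}

\begin{proof}
Since $\max(x_j,|\theta|)\ge\frac12|j\omega|\ge e^{-(b+1)j}$, we have $y_j\ge e^{-8(b+1)j}$. Use this at the site of $(0,n)$ where $x_j$ is smallest, and use Lemma \ref{prod} for the other sites.
\end{proof}

\section{Ideas and sketch of the proof}\label{s:idea}

This section is only a guide, and nothing later depends on it. Put $t=\alpha\eps$. Near $\theta=0$, the distance $\Delta$ is approximately $t+\frac12\langle Q\theta,\theta\rangle$ for a positive definite matrix $Q$. After $n$ iterations, this produces a peak in $\psi^u_E$ of the form
\[
\frac{-1}{(P_n^*)^2\,(t+T_n^*+\frac12\langle Q\theta,\theta\rangle)} .
\]
Theorem \ref{formula} says that the sharpest peak determines the norm.

The case $k=2$ is the easiest to picture. The points $t/(t+T_n^*)$ cut $[0,1]$ into intervals, and $tW_2^+(t)$ is comparable to the length of the longest one. In a model where $T_n^*$ is a geometric sequence, this length is bounded below, and there is no loss.

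The true sequence $T_n^*$ almost stops decreasing around each time $m$ at which $m\omega$ is close to $0$. Near such a time, the orbit repeats what it did on both sides of time $0$. For $t=T_m^*$, the partition therefore consists of two half-size copies of partitions that belong to a much larger parameter $t'\asymp|m\omega|^2$. If both of these are fine, the mesh has been halved. The price is one exponential, since $m$ is roughly a power of $1/t'$ and $T_m^*$ is exponentially small in $m$. So there is room for about $\log^*(1/t)$ halvings.

\section{Proof of the main theorems}\label{s:main}

\subsection{List of assumptions}

The following statements are proved in Section \ref{s:ass}.

\begin{enumerate}
\item[\A1] For every $\theta$, every finite $\Lambda\subset\Z$ and every $\eps\ge0$,
\[
H_\Lambda-E\ge\eps+\mu\lambda^2\min_{n\in\Lambda}x_n^2,\qquad D_\Lambda\ge\prod_{n\in\Lambda}(\eps+\mu\lambda^2x_n^2).
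\]

\item[\A2] Let $\U=\{(\theta,E):0\le\eps\le\eps_0,\ |\theta|\le\eps^{1/8}\}$, with $\eps_0$ small. At each point of $\U$, both infinite sequences are regular. The sequence $(\varphi_n^*)_{n\in\Z}$ is an eigenfunction at $E_0$; we set $\alpha=\|\varphi^*\|^2$. On $\U$,
\begin{equation}\label{rough}
\Delta\asymp\eps+|\theta|^2,\qquad|\nabla\Delta|\lesssim\eps+|\theta| .
\end{equation}
There is a positive definite matrix $Q$ such that, uniformly on $\U$ as $\eps\to0$,
\begin{equation}\label{fine}
\begin{gathered}
\Delta=(1+o(1))\big(\alpha\eps+\tfrac12\langle Q\theta,\theta\rangle\big),\\
\nabla\Delta=Q\theta+o(|\theta|)+O(\eps),\qquad D^2_\theta\Delta=Q+o(1).
\end{gathered}
\end{equation}
For small $\eps>0$, the function $\Delta(\cdot,E)$ has a unique global minimum, of value $\alpha\eps+O(\eps^2)$. The critical phase is unique.

\item[\A3] Suppose that $\omega$ is Diophantine and $t>0$ is small. Let $Y^+$ and $Y^-$ be the functions $Y$ of the right and left sequences of $(0,E_0)$, and set
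\[
Z_t(y)=\min\Big\{(1+y)\,Y^+\Big(\frac{ty}{1+y}\Big),\ \Big(1+\frac1y\Big)Y^-\Big(\frac t{1+y}\Big)\Big\}.
\]
Consider integers $m$ with $|m|\le\exp(t^{-1/(4\tau)})$. Call such an $m$ \emph{$t$-adapted} if $|m\omega|\le t^{1/4}$ and $|\Delta(m\omega,E_0-t^2)-t|\le t^2$.
\begin{enumerate}
\item[(a)] Any $t^{-B}$ consecutive integers in this range include a $t$-adapted $m$ that even satisfies $|\Delta(m\omega,E_0-t^2)-t|\lesssim t^{5/2}$.
\item[(b)] If $m$ is $t$-adapted, then $|m|\gtrsim t^{-1/(2\tau)}$ and $(P_m^*)^2T_m^*\asymp1/t$. For $t\le y\le1/t$,
\begin{align*}
Y^+(T_m^*y)&=(1+O(t^{1/6}))\,Z_t(y)&&\text{if }m>0,\\
Y^-(T_m^*y)&=(1+O(t^{1/6}))\,Z_t(1/y)&&\text{if }m<0.
\end{align*}
\end{enumerate}
\end{enumerate}

Theorem \ref{main}(a) is contained in \A2. We write $W_k=W_k^+$ from now on.

\subsection{The size of the dominant term}

Parts (b) and (c) of Theorem \ref{main} follow from Theorem \ref{formula} and the next lemma.

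\begin{lemma}\label{size}
For small $t$ we have $1/\log(1/t)\lesssim t^{k/2}W_k(t)\lesssim1$, and $\limsup_{t\to0}t^{k/2}W_k(t)>0$. If $\omega$ is Diophantine, then $t^{k/2}W_k(t)\gtrsim2^{-\log^*(1/t)}$.
\end{lemma}

\begin{proof}
Everything is evaluated at $(0,E_0)$, and we omit the stars. The upper bound holds because $P_n^{-2}\asymp g_n\le T_n$. By Lemma \ref{growth}(a), there are infinitely many $n$ with $T_{n+1}\le T_n/2$. For these, $g_n\ge T_n/2$, and so $W_k(T_n)\gtrsim T_n^{-k/2}$.

For the lower bounds, let $S(\ell)$ be the smallest number such that
\[
\sum_{j\in I}P_j^{-2}\le S(\ell)\max_{j\in I}P_j^{-2}
\]
for all intervals $I\subset[1,\infty)$ with at most $\ell$ sites. Let $m$ be the first index with $T_m\le t$. Then $T_m\asymp t$, $m\lesssim\log(1/t)$ and $T_{3m}\le T_m/2$, by \eqref{harnack} and Lemma \ref{growth}(a). Hence $\sum_{m\le j<3m}P_j^{-2}\gtrsim t$, and
\[
t^{k/2}W_k(t)\gtrsim1/S(2m).
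\]
The trivial estimate $S(\ell)\le\ell$ gives the general bound. It remains to prove that $S(\ell)\lesssim2^{\log^*\ell}$ for Diophantine $\omega$.

Let $|I|\le\ell$, with $\ell\ge2$, and remove from $I$ the site where $|j\omega|$ is smallest. At most two intervals remain, and on them $|j\omega|\ge\frac12\kappa\ell^{-\tau}$. Let $I'$ be one of them, and let $j_0$ minimise $P_j$ on $I'$. Take $j\in I'$ with $L=|j-j_0|\ge2$. Let $\Lambda$ be the open interval between $j_0$ and $j$, and let $i$ be a middle site of $\Lambda$.

By \A1 and Lemma \ref{prod}, $D_\Lambda\gtrsim\ell^{-2\tau}(c\lambda^2)^L$. The two numerators in \eqref{poisson} are at most $(C\lambda^2)^{L/2}$. Therefore
\[
P_{j_0}\le P_i\lesssim\ell^{2\tau}(C/\lambda)^L(P_{j_0}+P_j)\lesssim\ell^{2\tau}2^{-L}P_j .
\]
So, for a large constant $K$, the sites of $I'$ outside an interval of at most $K\log\ell$ sites around $j_0$ contribute at most $P_{j_0}^{-2}$ to the sum. Adding up the two intervals and the removed site gives
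\[
S(\ell)\le3+2S(K\log\ell).
\]
Thus $\hat S(x)=3+S(2Kx)$ satisfies $\hat S(x)\le2\hat S(\log x)$ for $x\ge2K$, and the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{formula}}

Set $\rho=\eps^{1/8}$ and $N=\lceil\log(1/\eps)/\log\lambda\rceil$. Call a term \emph{negligible} if it is $O(\eps^{1/14-k/2})$. By Lemma \ref{size}, such a term is $o(W_k(\alpha\eps))$.

By minimality, every point of $\T^d$ has the form $\theta+(n+1)\omega$, where
\begin{equation}\label{last}
|\theta|\le\rho,\qquad n\ge0,\qquad x_j>\rho\ \text{ for }1\le j\le n .
\end{equation}
Since $\lambda$ is large, $e^{-bN}>2\rho$. So $|\theta|\le\rho$ automatically gives $x_j>\rho$ for $0<|j|\le N$.

Unstarred quantities are now evaluated at $(\theta,E)$. Since $\varphi_n$ decays in both directions,
\begin{equation}\label{series}
\psi^u_E(\theta+\omega)=V(\theta)-E-T_{-1},\qquad\Delta=V(\theta)-E-T_1-T_{-1}.
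\end{equation}
The solution with $u_0=1$ and $u_1=\psi_E^u(\theta+\omega)$ is therefore $u_n=\varphi_n+\Delta P_n$ for $n\ge0$. It satisfies $P_{n+1}u_n-P_nu_{n+1}=1$. For $n\ge1$ this gives
\begin{equation}\label{peak}
\psi^u_E(\theta+(n+1)\omega)=\frac{u_{n+1}}{u_n}=\frac{P_{n+1}}{P_n}-f_n,\qquad f_n=\frac1{P_n^2\Delta_n},\quad\Delta_n=\Delta+T_n .
\end{equation}
In particular, $0<f_n<P_{n+1}/P_n\lesssim1$.

\subsubsection{The remainder terms}

We have $P_{n+1}/P_n=1/G_{[1,n]}(n,n)$. By \eqref{last}, \A1 and Lemma \ref{der}, its $k$-th derivative is $O(\rho^{-k})$, which is negligible.

Let $1\le i\le k$. Lemma \ref{der} with $\gamma=\rho$ gives $|\partial^ig_j|\lesssim(N/\rho)^ig_j\lesssim\eps^{-i/7}g_j$ for $0<|j|\le N$. With $\gamma=\sqrt\eps$ it gives $|\partial^ig_j|\lesssim|j|^i\eps^{-i/2}\lambda^{-3|j|}$ for all $j\ne0$. Since $\lambda^{-N}\le\eps$, summation yields
\begin{equation}\label{Tder}
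|\partial^iT_{\pm n}|\lesssim\eps^{-i/7}T_{\pm n}+\eps^{2-i/2}\qquad(n\ge1).
\end{equation}
By \eqref{series}, the points with $n=0$ thus make a negligible contribution. Since $\Delta_n\ge\Delta\gtrsim\eps$, we also obtain from \eqref{Tder}, \eqref{series} and \A2 that
\begin{equation}\label{factors}
\frac{|\partial^iT_n|}{\Delta_n}\lesssim\eps^{\frac1{14}-\frac i2},\qquad
\frac{|\partial^i\Delta|}{\Delta_n}\lesssim\begin{cases}\eps^{-\frac i2}&i\le2,\\ \eps^{\frac1{14}-\frac i2}&i\ge3.\end{cases}
\end{equation}
Finally, $|\partial^i\log P_n|$ is $O(\eps^{1/14-i/2})$ for $n\le N$, and $O(n\eps^{-i/2})$ for all $n$.

The quotient $\partial^kf_n/f_n$ is a polynomial in the quantities $\partial^i\log P_n$, $\partial^iT_n/\Delta_n$ and $\partial^i\Delta/\Delta_n$. In each monomial the orders $i$ add up to $k$. For $n>N$ we have $f_n\lesssim\lambda^{-3n}/\eps$, so $\partial^kf_n$ is negligible. For $n\le N$, the only monomials that are not negligible are those made of $\partial\Delta$ and $\partial^2\Delta$ alone. Hence
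\begin{equation}\label{dom}
\partial^kf_n=P_n^{-2}\,\Psi(\Delta_n,\partial\Delta,\partial^2\Delta)+O(\eps^{1/14-k/2})\qquad(n\le N).
\end{equation}
Here $\Psi(z_0,z_1,z_2)$ is the $k$-th derivative of $s\mapsto(z_0+z_1s+\frac12z_2s^2)^{-1}$ at $s=0$. It is a linear combination of the terms $z_0^{i-k-1}z_1^{k-2i}z_2^i$ with $0\le i\le k/2$.

\subsubsection{Locating the global maximum}

Let $1\le n\le N$, and set $a_n=\alpha\eps+T_n^*$ and $p_n(\theta)=a_n+\frac12\langle Q\theta,\theta\rangle$. Lemma \ref{growth}(b), with $h=\eps^{1/9}$, shows that $P_n/P_n^*$ and $T_n/T_n^*$ are $1+o(1)$. By \eqref{fine},
\[
\Delta_n=(1+o(1))p_n,\qquad\partial\Delta=\partial p_n+o(p_n^{1/2}),\qquad\partial^2\Delta=\partial^2p_n+o(1),
\]
uniformly in $n$ and $\theta$. So \eqref{dom} becomes
\[
\partial^kf_n=(P_n^*)^{-2}\,\partial^k(1/p_n)+o(W_k(\alpha\eps)).
\]
By scaling, the maximum of $|\partial^k(1/p_n)|$ over $\theta\in\R^d$ and $\xi$ equals $K_ka_n^{-1-k/2}$, where
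\[
K_k=\max_{\theta,\xi}\big|\partial_\xi^k\big(1+\tfrac12\langle Q\theta,\theta\rangle\big)^{-1}\big|>0 .
\]
It is attained at a point with $|\theta|\lesssim a_n^{1/2}$. We conclude that $\sup|\partial^k\psi_E^u|\le(K_k+o(1))W_k(\alpha\eps)$.

For the opposite inequality, let $n$ realise the maximum in $W_k(\alpha\eps)$. The terms with $n>N$ are negligible, so $n\le N$. Since $(P_n^*)^{-2}\lesssim a_n$, we have $W_k(\alpha\eps)\lesssim a_n^{-k/2}$. Lemma \ref{size} then gives $a_n\lesssim\eps\log^2(1/\eps)$. The maximising $\theta$ therefore satisfies \eqref{last}, and equality follows.

The derivatives of lower order are $O(\eps^{(1-k)/2})$ and do not affect the norm. This proves Theorem \ref{formula}. \qed

\subsection{Proof of Theorem \ref{sharp}}

By Theorem \ref{formula}, we have to find small $s$ at which $s^{k/2}W_k(s)$ is small. From $\varphi_n^*+sP_n^*=P_n^*(s+T_n^*)$ we get
\begin{equation}\label{k2}
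s^{k/2}W_k(s)\le1/Y^+(s)\qquad(k\ge2).
\end{equation}
Putting $s'=s+T_n^*$ in the $n$-th term of $W_1$ gives $W_1(s)\le4\sup_{s\le s'\le1}(s')^{-1/2}/Y^+(s')$. Also $W_k(s)\le s^{(1-k)/2}W_1(s)$. Since $Y^+\gtrsim1$ on $(0,1]$, we obtain for $h\ge1$ and all $k\ge1$:
\begin{equation}\label{k1}
Y^+(sy)\gtrsim hy^{-1/2}\ \text{ for }1\le y\le h^2\quad\Longrightarrow\quad s^{k/2}W_k(s)\lesssim1/h .
\end{equation}

For small $t$, choose a $t$-adapted $m$ with $0<m\lesssim t^{-B}$, and put $\sigma(t)=T_m^*$. By \A3 and Lemma \ref{growth}(a),
\begin{equation}\label{step}
\begin{gathered}
Y^+(\sigma(t)y)=(1+O(t^{1/6}))\,Z_t(y)\qquad(t\le y\le1/t),\\
t^{-1/(2\tau)}\lesssim\log(1/\sigma(t))\lesssim t^{-B}.
\end{gathered}
\end{equation}
We shall iterate such steps, starting from a small $t_0$. In each construction the successive parameters satisfy $t_j^{-2}\le1/t_{j+1}\le\exp(t_j^{-B'})$, with $B'$ fixed. The first inequality keeps the product of all error factors between $\frac12$ and $2$. The second shows that $z_j=2B'\log(1/t_j)$ satisfies $z_{j+1}\le e^{z_j}$. Hence
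\begin{equation}\label{count}
\log^*(1/t_j)\le j+\log^*(1/t_0)+O(1).
\end{equation}

\subsubsection{Arbitrary potentials}

Let $c_2>0$ be a lower bound for $Y^\pm$ on $(0,1]$, and set $X_s(x)=xY^+(s/x)$. Given $s$ and $\ell$, put $t=s/\ell$ and $s'=\ell\sigma(t)$. Then \eqref{step}, with $y=\ell/x$, gives
\begin{equation}\label{oneside}
X_{s'}(x)\ge(1-O(t^{1/6}))\min\Big\{X_s(x+\ell),\ c_2\frac{x(x+\ell)}\ell\Big\}\qquad(t\le\ell/x\le1/t).
\end{equation}
For a large integer $n$, define
\[
z_i=(i/n)^2\quad(0\le i\le n),\qquad z_i=\frac n{2n-i}\quad(n\le i<2n),\qquad\ell_i=z_i-z_{i-1}.
\]
Start from $s=n^{-10}$, and apply \eqref{oneside} with $\ell=\ell_{2n-1},\dots,\ell_1$, in this order. For $n^{-2}\le x\le1$, all the quotients $\ell_i/(x+z_{i-1})$ lie in $[n^{-3},n^3]$, while $t\le n^{-8}$ at every step. The final $s$ therefore satisfies
\[
X_s(x)\gtrsim\min\Big\{n,\ \min_i\frac{(x+z_{i-1})(x+z_i)}{\ell_i}\Big\}\ge nx^{3/2}.
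\]
In the last step we used $\ell_i\le2\sqrt{z_i}/n$ and $x+z_i\ge2\sqrt{xz_i}$ for $i\le n$, and $z_{i-1}z_i/\ell_i=n$ for $i>n$.

This is the hypothesis of \eqref{k1} with $h=n$. Since $\log^*(1/s)\lesssim n$ by \eqref{count}, part (a) follows.

\subsubsection{Even potentials}

If $v$ is even, the unique critical phase is fixed by the reflection. Hence $Y^+=Y^-=:Y$ and $Z_t(1)=2Y(t/2)$. Fix a small $s_0$, and set $s_{j+1}=\sigma(2s_j)$. Then
\[
Y(s_j)\gtrsim2^j,\qquad\log^*(1/s_j)\le j+O(1).
\]
By \eqref{k2}, this proves part (b) for $k\ge2$.

For $k=1$ we have to widen the set on which $Y$ is large. Say that $(s,L,h)$ is \emph{good} if $Y(sL)\ge h$ and $Y(sy)\ge hy^{-1/2}$ on $[1,L]$. By \eqref{lip}, the second inequality then holds on $[1,L^2]$. Also by \eqref{lip}, $Z_t(y)\ge Y(t\min(y,1/y))$. Take $t=sL^2$ and $s'=\sigma(t)/L^2$. If $t\le L^{-2}$, then \eqref{step} gives
\[
Y(s'y)\ge(1-O(t^{1/6}))\,Y\big(s\min(y,L^4/y)\big)\qquad(1\le y\le L^4).
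\]
So $(s',L^4,(1-O(t^{1/6}))h)$ is good.

Start from the good triple $(s_j,2,Y(s_j)/2)$, and take $i$ such steps, where $i$ is minimal with $4^i\ge2j$. The condition $t\le L^{-2}$ holds throughout for large $j$, because $\log L\lesssim j$ while $\log(1/s_j)\gtrsim2^j$. At the end $L\ge4^j$, so \eqref{k1} gives $s^{1/2}W_1(s)\lesssim2^{-j}$. By \eqref{count}, $\log^*(1/s)\le j+\frac12\log_2j+O(1)$. This completes part (b).

\subsubsection{The extremal potentials for $k=1$}

Let $\omega$ be as in part (c), so that we can take $\tau=10$. The next lemma lets us put different patterns on the two sides of a return. It is proved in Appendix \ref{a:align}, uniformly for potentials in a small $C^2$-neighbourhood of the given one.

\begin{lemma}\label{align}
Let $t''\le t'$ be small, and let $r',r''\in[\frac14,4]$. Let $q$ be a denominator of $\omega$ with $q\ge(t'')^{-B}$ and $q^{11}\le\exp((t')^{-1/40})$. There are a potential $\tilde v$ with $\|\tilde v-v\|_{C^2}\lesssim1/q$ and a number $t$ with $\log(1/t)\asymp q^{10}$, such that the functions $\tilde Y^\pm$ of $\tilde v$ satisfy
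\begin{equation}\label{keep}
\tilde Y^\pm(s)=(1+O(1/q))\,Y^\pm(s)\qquad(s\ge\exp(-q^9)).
\end{equation}
Moreover, for $4t'\le y\le1$, both $\tilde Y^+(ty)/Z_{t'}(r'y)$ and $\tilde Y^-(ty)/Z_{t''}(r''/y)$ are $1+O((t')^{1/6})$.
\end{lemma}

At stage $j$ of the construction we have a potential $v_j$ and numbers $t''\le t'$ and $h$. They satisfy $\log(1/t'')\lesssim\log^{10}(1/t')$ and
\begin{equation}\label{stage}
Z_{t'}(1)\ge h,\qquad Z_{t''}(y)\ge\tfrac1{16}hy^{-1/2}\quad\text{for }\tfrac14\le y\le4^j+1 .
\end{equation}
At stage $0$, take $v_0=v$, $h=c_2$, and $t'=t''$ as small as we like.

The function $Z_t(y)$ is a minimum of terms $(a y^{-1/2}+a'y^{1/2})^2$ with $a,a'\ge0$. So \eqref{stage} implies $Z_{t'}(y)\ge hy$ for $y\le1$.

Let $q$ be the first denominator that is at least $(t'')^{-B}$, and let $q^+$ be the next one. Both are admissible in Lemma \ref{align}, since $q^+\lesssim(t'')^{-100B}$. We apply the lemma twice. The following estimates hold up to factors $1+O((t')^{1/6})$.

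First use $q$, the pair $(t',t')$, and $(r',r'')=(2,\frac12)$. This gives a number $\hat t'$ with $Z_{\hat t'}(1)\ge2h$ for the new potential. By \eqref{keep}, the inequalities \eqref{stage} persist.

Then use $q^+$, the pair $(t',t'')$, and $(r',r'')=(1,\frac14)$. By \eqref{keep}, the bound on $Z_{\hat t'}(1)$ persists. We obtain a number $\hat t''$ such that, for $\frac14\le y\le4^{j+1}+1$,
\begin{align*}
Z_{\hat t''}(y)&\ge\min\Big\{(1+y)Z_{t'}\Big(\frac y{1+y}\Big),\ \Big(1+\frac1y\Big)Z_{t''}\Big(\frac{1+y}4\Big)\Big\}\\
&\ge\min\Big\{hy,\ \frac{h\sqrt{1+y}}{8y}\Big\}\ge\tfrac18hy^{-1/2}.
\end{align*}
The arguments lie in the permitted ranges, because $t'$ decreases super-exponentially in $j$. Also $\log(1/\hat t')\asymp q^{10}$ and $\log(1/\hat t'')\asymp q^{100}$. We have reached stage $j+1$, with $h$ doubled up to the error factor.

The perturbations and the errors are summable. So $v_j$ converges in $C^2$ to a potential $v_\infty$, which is as close to $v$ as we wish. The numbers $Y^\pm(s)$ depend continuously on the potential (Appendix \ref{a:align}). Let $t_j$ be the value of $t''$ at stage $j$. By \eqref{keep}, the potential $v_\infty$ satisfies $Z_{t_j}(y)\gtrsim2^jy^{-1/2}$ on $[1,4^j]$ for every $j$.

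Now \eqref{step} and \eqref{k1} give $s^{1/2}W_1(s)\lesssim2^{-j}$ at $s=\sigma(t_j)$, and \eqref{count} gives $\log^*(1/s)\le j+O(1)$. This proves part (c). \qed

\subsection{Frequencies with $\beta(\omega)=\infty$}\label{s:liou}

We use Gordon's theorem \cite{Go}, \cite[Section 10.2]{CFKS}. Let $(w_n)$ be a bounded real sequence. Suppose that there are $n_i\to\infty$ with $K^{n_i}\sup_n|w_{n+n_i}-w_n|\to0$ for every $K$. Then $u_{n+1}+u_{n-1}=w_nu_n$ has no non-zero solution in $\ell^2(\Z)$.

If $\beta(\omega)=\infty$, this shows that no $H_\theta$ has an eigenvalue, since $V$ is Lipschitz. Suppose that $\delta(E)/\eps$ stays bounded along a sequence $\eps\to0$. At the minimising phases, the vectors in \eqref{green} are then bounded in $\ell^2$. Along a subsequence, the phases converge and the vectors converge pointwise to an eigenfunction with $u_0=1$. This contradiction proves the last statement of Theorem \ref{main}. \qed

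\section{Proof of assumptions}\label{s:ass}

\subsection{Proving \A1}

The idea of carrying the convexity of $v$ at its minimum through all scales appears in \cite{Bj} and \cite{GSV}. Here we combine it with eigenvalue interlacing. Consider the statement
\[
(\mathcal C_r)\qquad\text{for all $\theta$ and all finite $\Lambda$:}\quad\min_{n\in\Lambda}x_n\ge r\ \Longrightarrow\ H_\Lambda\ge E_0+\mu\lambda^2r^2 .
\]
Let $x_{(1)}\le x_{(2)}\le\cdots$ be the values of $x_n$ on $\Lambda$, and let $e_1\le e_2\le\cdots$ be the eigenvalues of $H_\Lambda$. Suppose that $(\mathcal C_r)$ holds for all $r\ge x_{(1)}$. Deleting the $i-1$ sites with the smallest $x_n$ and using Cauchy interlacing gives
\begin{equation}\label{interlace}
e_i\ge E_0+\mu\lambda^2x_{(i)}^2 .
\end{equation}
So \A1 follows once $(\mathcal C_r)$ is known for every $r>0$; the case $r=0$ is trivial.

If $\mu\lambda^2r^2\ge1$, then $(\mathcal C_r)$ follows from \eqref{Vlow} and $E_0\le0$. Now let $\eta:=\mu\lambda^2r^2<1$ and $\rho=2r$, and assume $(\mathcal C_{r'})$ for all $r'\ge\rho$. Suppose that $(\mathcal C_r)$ fails. Then there are a phase and a set $\Lambda$, with $x_n\ge r$ on $\Lambda$, whose lowest eigenvalue $e$ satisfies $E_0\le e<E_0+\eta$.

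\emph{Step 1: a convex function.} Let $E\in[E_0,e]$. By \eqref{interlace}, every finite set $\Lambda'$ on which $x_n\ge\rho$ has $H_{\Lambda'}-E>0$ and $D_{\Lambda'}\ge\prod\frac12\mu\lambda^2x_n^2$. Let $|\theta|\le\rho$. By Lemma \ref{crit}, both sequences of $(\theta,E)$ are regular up to the first non-zero site with $x_n<\rho$. In particular, they are regular up to the length
\[
R=\min\{n\ge1:|n\omega|<2\rho\}.
\]
Define
\[
F(\theta,E)=V(\theta)-E-\sum_{0<|j|<R}g_j .
\]
This is the Schur complement of $H_{(-R,R)}-E$ at the site $0$, so $F(\theta,E_0)\ge0$. The ball $|\theta|\le\rho$ lies within $C/\lambda$ of $\theta_{\min}$. On it, Lemma \ref{growth}(a) gives $D_\theta^2F\ge24\mu\lambda^2$ and $|\partial_EF|\le2$.

\emph{Step 2: an upper bound.} Suppose that the right and left sequences of $(\theta,E)$ are regular, of finite lengths $N_+,N_-\ge R$. Suppose that $(H_\theta-E)u\le0$, $u_0=1$, and $u_{N_+},u_{-N_-}\le1$. By \eqref{poisson},
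\[
u_1\le\sum_{0<j<N_+}g_j+\frac1{P_{N_+}},
\]
and similarly for $u_{-1}$. Since $V(\theta)-E\le u_1+u_{-1}$, we get
\begin{equation}\label{sub}
F(\theta,E)\le4(c_0\lambda^2)^{1-R}.
\end{equation}
We have $4r>|R\omega|\ge e^{-bR}$, so $\eta\ge\frac1{16}\mu\lambda^2e^{-2bR}$. For large $\lambda$, the right side of \eqref{sub} is therefore at most $\eta$.

\emph{Step 3: the contradiction.} The phase $0$ is critical, so Step 2 gives $F(0,E_0)\le\eta$.

Let $u\ge0$ be a ground state on $\Lambda$, extended by zero. By $(\mathcal C_\rho)$, it does not vanish identically on $\{n:x_n<\rho\}$. Shift the lattice and normalise so that its maximum on this set is $u_0=1$. The resulting phase satisfies $r\le|\theta|<\rho$, and $(H_\theta-e)u\le0$.

Apply Step 2, with $N_+$ and $-N_-$ the nearest other sites where $x_n<\rho$. This gives $F(\theta,e)\le\eta$, and hence $F(\theta,E_0)\le3\eta$. By convexity,
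\[
0\le F(\theta/2,E_0)\le\tfrac12(\eta+3\eta)-3\mu\lambda^2|\theta|^2\le-\eta .
\]
This is impossible, so $(\mathcal C_r)$ holds. Induction over the dyadic ranges of $r$ completes the proof. \qed

\subsection{Proving \A2}

Regularity on $\U$ follows from \A1 and Lemma \ref{crit}, with $y_j=\max(x_j,\eps)$. For $\eps>0$, the $\varphi_{\pm n}$ are then the decaying solutions on the two half-lines, so
\[
\Delta=V(\theta)-E-\sum_{j\ne0}g_j .
\]
By Lemma \ref{growth}(a), this series and its first two derivatives converge uniformly on $\U$. Thus $\Delta$ and these derivatives extend continuously to $(0,E_0)$. Moreover, $D^2_\theta\Delta\ge24\mu\lambda^2$ and $|\partial_E\Delta+1|\le C\lambda^{-2}$ on $\U$.

At $(0,E_0)$, the proof of \eqref{sub} applies to every truncation length $R$, and gives $\Delta(0,E_0)\le0$. Since $\Delta>0$ for $\eps>0$, we get $\Delta(0,E_0)=0$. This says that $\varphi^*$ also solves the eigenvalue equation at the site $0$.

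By \eqref{weyl}, $-\partial_E\Delta=\sum_n\varphi_n^2$. Hence $\alpha=-\partial_E\Delta(0,E_0)<2$. Let $p$ and $Q$ be the gradient and the Hessian in $\theta$ at $(0,E_0)$. Then
\begin{equation}\label{axis}
\Delta(0,E)=\alpha\eps+O(\eps^2),\qquad\nabla\Delta(0,E)=p+O(\eps).
\end{equation}
Positivity of $\Delta$ on $|\theta|=\sqrt\eps$ forces $p=0$. Taylor's formula in $\theta$ now gives \eqref{rough} and \eqref{fine}.

Put $\rho=\eps^{1/8}$. By \eqref{axis} and uniform convexity, $\Delta(\cdot,E)$ has a unique minimum on the ball $|\theta|\le\rho$. It lies at distance $O(\eps)$ from $0$, and its value is $\alpha\eps+O(\eps^2)<2\eps$.

Suppose that $|\theta|>\rho$ and $\Delta(\theta,E)\le2\eps$. The vector $u$ in \eqref{green} has $\|u\|^2\le2$, so $u_n\le1$ for all $n$. Let $l<0<l'$ be the nearest sites with $x_n\le\rho$, and apply \eqref{poisson} on $(l,l')$ with $i=0$. The coefficient of $u_l$ is $\varphi_{|l|}$ for the right sequence of $(\theta+l\omega,E)$, cut to length $l'-l$. That sequence is regular, so the coefficient is at most $C\lambda^{-2}$. The same holds at $l'$. Using \A1 for the last term, we find
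\[
1=u_0\le C\lambda^{-2}+\frac{2\eps}{\mu\lambda^2\rho^2}<1 .
\]
So no such $\theta$ exists, and the minimum in the ball is the unique global one.

Finally, the minimum point converges to $\theta_*$ as $\eps\to0$. Since $\theta_*$ was an arbitrary critical phase, the critical phase is unique. \qed

\subsection{Proving \A3}

By \eqref{rough} and the intermediate value theorem, there is a $\theta$ with $|\theta|\asymp t^{1/2}$ and $\Delta(\theta,E_0-t^2)=t$. By \eqref{dense}, we can choose $m$ with $|m\omega-\theta|\le t^2$. The gradient bound in \eqref{rough} then gives (a).

For (b), we may assume $m\ge0$ by reflection. By \eqref{rough}, $|m\omega|\asymp t^{1/2}$, so $m\gtrsim t^{-1/(2\tau)}$. At the point $(m\omega,E_0)$, consider the infinite right sequence and the left sequence of length $m$. We mark their quantities by tildes.

Both sequences are regular. Indeed, let $j>-m$, $j\ne0$, and suppose that $x_j=|(m+j)\omega|<|m\omega|$. Then $|j\omega|\lesssim t^{1/2}$, so $|j|\gtrsim t^{-1/(2\tau)}$. The upper bound on $m$ now gives $x_j\ge\kappa(m+|j|)^{-\tau}\ge e^{-|j|}$. So \A1 and Lemma \ref{crit} apply, with $y_j=x_j$.

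Put $\tilde t=1/(\varphi_m^*P_m^*)$. The solutions $P^*$ and $\varphi^*$ have Wronskian $1$. The first vanishes at $0$, and the second decays at $+\infty$. Hence
\begin{align*}
\frac{\varphi^*_{m+n}}{\varphi_m^*}&=\tilde\varphi_n,&\frac{P^*_{m+n}}{P_m^*}&=\tilde\varphi_n+\tilde t\tilde P_n&&(n\ge0),\\
\frac{\varphi^*_{m+n}}{\varphi_m^*}&=\tilde\varphi_n+\tilde t\tilde P_n,&\frac{P^*_{m+n}}{P_m^*}&=\tilde\varphi_n&&(-m\le n\le0).
\end{align*}
Insert these in the identity
\[
\frac{(\varphi^*_{m+n}+T_m^*y\,P^*_{m+n})^2}{T_m^*y}=\frac1{\tilde ty}\Big(\frac{\varphi^*_{m+n}}{\varphi_m^*}+y\frac{P^*_{m+n}}{P_m^*}\Big)^2,
\]
and minimise over $n\ge-m$. This gives the exact formula
\begin{equation}\label{exact}
Y^+(T_m^*y)=\min\Big\{(1+y)\,\tilde Y^+\Big(\frac{\tilde ty}{1+y}\Big),\ \Big(1+\frac1y\Big)\tilde Y^-\Big(\frac{\tilde t}{1+y}\Big)\Big\}.
\end{equation}

The recurrence at the site $m$ gives $\tilde t=V(m\omega)-E_0-\tilde T_1-\tilde T_{-1}$. By Lemma \ref{growth}(b) with $h=t^2$, this differs from $\Delta(m\omega,E_0-t^2)$ by $O(t^2)$. Hence $\tilde t=t+O(t^2)$, and $(P_m^*)^2T_m^*=1/\tilde t\asymp1/t$.

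The same lemma, with $h=t^{1/3}$, gives $\tilde Y^\pm(s)=(1+O(t^{1/6}))Y^\pm(s)$ for $s\ge t^3$. Substituting this in \eqref{exact}, and using \eqref{lip} to replace $\tilde t$ by $t$, proves (b). \qed

\appendix

\section{Products along an orbit}\label{a:prod}

For $d=1$, estimates of this kind go back to Hardy and Littlewood \cite{HaLi}.

\begin{proof}[Proof of Lemma \ref{prod}]
We have $x_n\ge\frac12|(n-n_0)\omega|$. So it suffices to prove that $\sum_{n=1}^N\log^+(1/|n\omega|)\le CN$.

Consider first the $n\le N$ with $|n\omega|<1/(2N)$. Lift $\omega$ to $\R^d$, and let $p_n\in\Z^d$ be nearest to $n\omega$. Two such integers $n,n'$ satisfy $|n'p_n-np_{n'}|<1$. So all the vectors $p_n/n$ coincide. Let $q$ be the least denominator of this vector. Each such $n$ is a multiple of $q$, and $|n\omega|\ge|q\omega|\ge e^{-bq}$. These terms contribute at most $(N/q)\,bq=bN$.

The other terms contribute at most $\int_{1/(2N)}^1\nu(\rho)\,d\rho/\rho$, where $\nu(\rho)$ is the size of the set $I_\rho=\{1\le n\le N:|n\omega|<\rho\}$. It is therefore enough to show that
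\[
\nu(\rho)\le16N\rho+CN/\log(2N).
\]
Suppose that $\nu(\rho)\ge1$. Two elements of $I_\rho\cup\{0\}$ differ by some $q$ with $1\le q\le N/\nu(\rho)$, and $\eta=|q\omega|<2\rho$.

If $q/\eta>N$, then $qe^{bq}>N$. So $q\ge c\log(2N)$, and the bound follows.

If $q/\eta\le N$, consider the points $iq\omega$ with $0\le i\le1/(2\eta)$. They are equally spaced on a segment of length at most $\frac12$. We can select at least $1/(8\rho)$ of them that are $2\rho$-separated. The corresponding sets $I_\rho+iq$ are disjoint subsets of $[1,2N]$, so $\nu(\rho)\le16N\rho$.
\end{proof}

\section{Growth estimates}\label{a:growth}

\begin{proof}[Proof of Lemma \ref{growth}]
The number $P_n$ is a signed sum of at most $2^{n-1}$ products, each having at most $n-1$ factors $w_j$. So $P_n$ and its first two derivatives in $(\theta,E)$ are bounded by $(C\lambda^2)^{n-1}$. Together with $P_n\ge(c_0\lambda^2)^{n-1}$, this gives (a).

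In (b), the same expansion gives $|P_n-\tilde P_n|\le h(C\lambda^2)^{n-1}$ for $n\le L$. Hence $|g_j-\tilde g_j|\le h(C/\lambda^2)^{2j-1}$ for $j<L$. Since $\lambda$ is large, the tails $T_L$ and $\tilde T_L$ are $O(h^{100})$. This proves $|T_1-\tilde T_1|\lesssim h$.

If $\lambda^{n-1}\le h^{-10}$, then $n<L$, $T_n\gtrsim h^{50}$ and $C^n\lesssim h^{-1/2}$. The relative errors in $P_n$ and $T_n$ are thus $O(C^nh)=O(h^{1/2})$.

If $\lambda^{n-1}>h^{-10}$ and $s\ge h^{10}$, then the $n$-th term in $Y(s)$ is at least $sP_n^2\ge sh^{-20}\ge1/s$. The term with $n=0$ equals $1/s$. So these $n$ can be left out of both $Y(s)$ and $\tilde Y(s)$, and the last claim follows.
\end{proof}

\section{Derivative estimates}\label{a:der}

The first step below is Glaeser's argument for non-negative functions \cite{Gl}, applied to quadratic forms.

\begin{proof}[Proof of Lemma \ref{der}]
Write $G=G_\Lambda$. The operator $H_\Lambda-E$ is non-negative at the phases $\theta\pm\gamma\xi$. By Taylor's formula,
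\[
\pm\gamma\,\partial H_\Lambda\le H_\Lambda-E+O(\gamma^2)\lesssim H_\Lambda-E .
\]
So $M_i=G^{1/2}(\partial^iH_\Lambda)G^{1/2}$ satisfies $\|M_1\|\lesssim\gamma^{-1}$. For $i\ge2$ we have $\|M_i\|\lesssim\|G\|\le\gamma^{-i}$.

The derivative $\partial^iG$ is a linear combination of the products $G^{1/2}M_{i_1}\cdots M_{i_l}G^{1/2}$ with $i_1+\dots+i_l=i$. Hence $|\partial^iG(n,n)|\lesssim\gamma^{-i}G(n,n)$, which gives the first bound. Likewise, $\partial^i\log D_\Lambda$ is a linear combination of the traces of $M_{i_1}\cdots M_{i_l}$, which gives the second.
\end{proof}

\section{Aligning two returns}\label{a:align}

The numbers $\mu$ and $r_0$ can be chosen uniformly on a small $C^2$-neighbourhood of $v$, and normalising the minimum only shifts $E$. Hence $\lambda_0$ and the constants in Lemma \ref{growth}, \A1, \eqref{rough} and \A3 are uniform there.

The energy $E_0$ depends continuously on the potential. So does $\theta_*$, because criticality is a closed condition and the critical phase is unique. By Lemma \ref{growth}(b), the numbers $T_n^*$ and $Y^\pm(s)$ are continuous in the potential as well.

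\begin{proof}[Proof of Lemma \ref{align}]
We keep the coordinates in which $\theta_*(v)=0$, and put $M=1/|q\omega|\asymp q^{10}$. Fix a smooth $\chi_0:\T\to[0,1]$ that vanishes on $[-\frac12,\frac1{20}]$ and equals $1$ on $[\frac1{10},\frac15]$. Set $\chi(\theta)=q^{-3}\chi_0(\pm q\theta)$, with the sign chosen so that
\[
\chi(n\omega)=q^{-3}\chi_0(n/M).
\]
Consider $v_\zeta=v+\zeta\chi$ for $0\le\zeta\le1$. Note that $\|\chi\|_{C^2}\lesssim1/q$.

\emph{The critical phase hardly moves.} We have $E_0(v_\zeta)\ge E_0(v)$. At the phase $0$, the perturbation vanishes on the sites $|n|\le M/20$. Apply \A1 for $v_\zeta$ on these sites, with the eigenfunction $\varphi^*$ of $v$ as a test vector. This gives
\[
E_0(v_\zeta)-E_0(v)+\mu\lambda^2\min_{|n|\le M/20}|n\omega-\theta_*(v_\zeta)|^2\lesssim\lambda^{-M/20}.
\]
The points $n\omega$ are $\kappa M^{-10}$-separated, and $\theta_*(v_\zeta)$ is continuous in $\zeta$. So the minimum is attained at $n=0$, and
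\begin{equation}\label{move}
|\theta_*(v_\zeta)|+|E_0(v_\zeta)-E_0(v)|\lesssim\lambda^{-M/40}.
\end{equation}
Lemma \ref{growth}(b), with $h=\exp(-q^9)$, now gives \eqref{keep} for every $v_\zeta$.

\emph{Choice of the returns.} By \A3(a), choose a $t'$-adapted $m\in[M/5,M/5+2q]$. For a $t''$-adapted integer $-m'$ provided by \A3(a), set
\[
f(\zeta)=\log\frac{T^*_{-m'}(v_\zeta)}{r'r''\,T_m^*(v_\zeta)} .
\]
By Lemma \ref{growth}(a), $f(0)>0$ when $m'$ is near $M/10$, and $f(0)<0$ when $m'$ is near $2M/5$. Consecutive choices of $m'$ differ by $O(q)$. By \eqref{harnack}, we can therefore choose $0<m'\le M/2$ with $-O(q)\le f(0)\le0$.

Passing from $v$ to $v_\zeta$ changes the values of $\Delta$ in the definition of adaptedness by $O(q^{-3})$. This follows from \eqref{move} and Lemma \ref{growth}(b). Since $q^{-3}\le(t'')^3$, both $m$ and $-m'$ remain adapted for every $\zeta$.

\emph{Alignment.} By \A3(b),
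\[
f(\zeta)=2\log P_m^*(v_\zeta)-2\log P^*_{-m'}(v_\zeta)+\log(t'/t'')+O(1).
\]
We pass from $\zeta=0$ to $\zeta=1$ in two steps.

First add $\chi$, keeping the phase and the energy fixed. This leaves $D_{(-m',0)}$ unchanged. The derivative of $\log D_{(0,m)}$ with respect to its $n$-th diagonal entry is $G_{(0,m)}(n,n)\gtrsim1$. So $\log D_{(0,m)}$ increases by at least a constant times
\[
\sum_{0<n<m}\chi(n\omega)\gtrsim Mq^{-3}\asymp q^7 .
\]
Then move the phase and the energy. Both matrices have inverses of norm $O(M^{20})$, by \A1. So \eqref{move} shows that the logarithms of their determinants change by $O(1)$.

Thus $f(1)-f(0)\gtrsim q^7$, and $f(1)>0$. Choose $\zeta$ with $f(\zeta)=0$, and set
\[
\tilde v=v_\zeta,\qquad t=r'T_m^*(\tilde v)=T^*_{-m'}(\tilde v)/r'' .
\]
Then $\log(1/t)\asymp m\asymp q^{10}$. The last claim of the lemma is \A3(b) for $\tilde v$, once \eqref{keep} is used to replace the functions $Z_{t'},Z_{t''}$ of $\tilde v$ by those of $v$.
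\end{proof}

\begin{thebibliography}{CFKS87}

\bibitem[Bje07]{Bj} K.~Bjerkl\"ov. Dynamics of the quasi-periodic Schr\"odinger cocycle at the lowest energy in the spectrum. \emph{Comm. Math. Phys.}, 272:397--442, 2007.

\bibitem[BS08]{BS} K.~Bjerkl\"ov and M.~Saprykina. Universal asymptotics in hyperbolicity breakdown. \emph{Nonlinearity}, 21:557--586, 2008.

\bibitem[CFKS87]{CFKS} H.~L. Cycon, R.~G. Froese, W.~Kirsch and B.~Simon. \emph{Schr\"odinger Operators}. Springer, 1987.

\bibitem[FH15]{FH} J.-L. Figueras and A.~Haro. Different scenarios for hyperbolicity breakdown in quasiperiodic area preserving twist maps. \emph{Chaos}, 25:123119, 2015.

\bibitem[FOT18]{FOT} J.-L. Figueras and T.~Ohlson Timoudas. Sharp $\frac12$-H\"older continuity of the Lyapunov exponent at the bottom of the spectrum for a class of Schr\"odinger cocycles. arXiv:1809.05420.

\bibitem[Gla63]{Gl} G.~Glaeser. Racine carr\'ee d'une fonction diff\'erentiable. \emph{Ann. Inst. Fourier}, 13:203--210, 1963.

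\bibitem[Gor76]{Go} A.~Ya. Gordon. The point spectrum of the one-dimensional Schr\"odinger operator. \emph{Uspekhi Mat. Nauk}, 31:257--258, 1976.

\bibitem[GSV17]{GSV} M.~Goldstein, W.~Schlag and M.~Voda. On the spectrum of multi-frequency quasiperiodic Schr\"odinger operators with large coupling. arXiv:1708.09711.

\bibitem[HdlL06]{HL} A.~Haro and R.~de~la Llave. Manifolds on the verge of a hyperbolicity breakdown. \emph{Chaos}, 16:013120, 2006.

\bibitem[Her83]{Her} M.~R. Herman. Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2. \emph{Comment. Math. Helv.}, 58:453--502, 1983.

\bibitem[HL46]{HaLi} G.~H. Hardy and J.~E. Littlewood. Notes on the theory of series (XXIV): a curious power-series. \emph{Proc. Cambridge Philos. Soc.}, 42:85--90, 1946.

\bibitem[OT17]{OT17} T.~Ohlson Timoudas. Power law asymptotics in the creation of strange attractors in the quasi-periodically forced quadratic family. \emph{Nonlinearity}, 30:4483, 2017.

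\bibitem[OT18]{OT} T.~Ohlson Timoudas. Asymptotic laws for a class of quasi-periodic Schr\"odinger cocycles at the lowest energy of the spectrum. arXiv:1809.05418.

\bibitem[XGW20]{XGW} J.~Xu, L.~Ge and Y.~Wang. The precise regularity of the Lyapunov exponent for $C^2$ cos-type quasiperiodic Schr\"odinger cocycles with large couplings. arXiv:2006.03381.

\end{thebibliography}

\end{document}
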